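\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\numberwithin{equation}{section}
\newtheorem{lm}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{re}{Remark}
\allowdisplaybreaks
\title{A short proof of $C^{1,\beta}$ linearization for $C^{1,1}$ hyperbolic diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhang, Zhang and Jarczyk proved that a $C^{1,1}$ hyperbolic diffeomorphism of a Banach space admits a $C^{1,\beta}$ linearization, with an explicit $\beta>0$, when its spectrum satisfies a gap condition and a band condition. In this paper we give a short and self-contained proof of their theorem. The inverse of the conjugacy is built by adding one spectral band at a time, each step being an application of the same fixed point lemma. No invariant manifold theorem, invariant foliation or intermediate nonlinear change of coordinates is used. The proof also replaces their recursively defined exponent with one in closed form, which is never smaller and is sometimes larger.
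\end{abstract}

\section{Introduction}

Consider a diffeomorphism $F$ of a Banach space $(X,\|\cdot\|)$ with a fixed point at the origin $O$, and put $\Lambda:=DF(O)$. A mapping is of class $C^{1,\beta}$, $0<\beta\le 1$, if its derivative satisfies a uniform H\"older condition with exponent $\beta$. A {\it $C^{1,\beta}$ linearization} of $F$ is a diffeomorphism $\Phi$ between neighborhoods of $O$, fixing $O$ and of class $C^{1,\beta}$ together with its inverse, such that
\begin{align}
\Phi\circ F=\Lambda\circ\Phi
\label{conj}
\end{align}
near $O$. We are concerned with the case that the spectrum $\sigma(\Lambda)$ is a union of {\it bands} $\sigma_1,...,\sigma_m$ whose least and greatest moduli $\lambda_i^-$ and $\lambda_i^+$ satisfy
\begin{align}
0<\lambda_1^-\le\lambda_1^+<\cdots<\lambda_d^-\le\lambda_d^+<1<\lambda_{d+1}^-\le\lambda_{d+1}^+<\cdots<\lambda_m^-\le\lambda_m^+
\label{order}
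\end{align}
for some $d\in\{1,...,m-1\}$.

In 1960 Hartman \cite{Hart} obtained $C^{1,\beta}$ linearization for $C^{1,1}$ contractions of $\mathbb{R}^n$. His theorem was generalized in \cite{Abb,El,RS1}, and Abbaci \cite{Abb} also simplified its proof. For saddles in Banach spaces with $m=2$, Rodrigues and Sol\`a-Morales \cite{RS2} obtained $C^1$ linearization when both bands are narrow. Then Zhang, Zhang and Jarczyk \cite[Theorem 1]{ZZJ} treated any number of bands. Assuming the {\it gap condition}
\begin{align}
\lambda_{d+1}^-/\lambda_d^+>\max\{\lambda_m^+,(\lambda_1^-)^{-1}\}
\label{gap}
\end{align}
and the {\it band condition}
\begin{align}
\lambda_i^+/\lambda_i^-<(\lambda_d^+)^{-1}\quad (i\le d),\qquad
\lambda_j^+/\lambda_j^-<\lambda_{d+1}^-\quad (j>d),
\label{band}
\end{align}
they proved $C^{1,\beta}$ linearization of $C^{1,1}$ mappings with an explicit $\beta$ (see Corollary \ref{cor-ZZJ} below). Later works deal with $C^{1,\alpha}$ saddles having two bands \cite{New}, with finite-dimensional $C^{2,\alpha}$ random systems under a non-resonance condition \cite{ZLZ}, and with general moduli of continuity in the plane \cite{TL}. We know of no other proof of the full theorem of \cite{ZZJ}.

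The proof in \cite{ZZJ} has two long parts. One constructs $C^{1,\beta}$ stable and unstable foliations by the Fiber Contraction Theorem and further H\"older estimates, and then decouples $F$ by a theorem of Tan \cite{Tan}. The other linearizes a contraction band by band, straightening an invariant manifold from \cite{LW} at each stage. Since these manifolds need not be $C^{1,1}$, the transformed mappings lose smoothness, and six separate estimates of their partial derivatives must be carried through an induction.

In this paper we leave $F$ as it is, so that $DF$ stays Lipschitzian, and solve the equation
\begin{align}
F\circ\Psi=\Psi\circ\Lambda
\label{inv}
\end{align}
for $\Psi=\Phi^{-1}$. This equation also has non-invertible solutions, the simplest being $0$. Starting from $0$, we add the projection onto one contractive band, correct the sum to a solution, and repeat. We do the same with the expansive bands. Finally we add the two resulting solutions and correct once more. All $m+1$ corrections come from one lemma, applied with different weights.

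Several of the ingredients are classical. Treating the bands from the weakest to the strongest, and then the interaction of the contractive and expansive parts, goes back to Hartman \cite{Hart} (see also \cite{New,RS2,ZZJ}). Correcting approximate solutions of (\ref{inv}) is the viewpoint of the parameterization method \cite{CFL}, used recently for resonant analytic mappings in \cite{KL}. Our Lemma \ref{lm-corr} is the Lyapunov-Perron argument as in Pugh's proof of the Hartman-Grobman theorem \cite{Pugh}, with exponential weights as in Irwin's method (cf. \cite{LW}). H\"older exponents are obtained by balancing a uniform bound against a Lipschitz bound, as in \cite[Lemma 4]{ZZJ}. What we add is the construction by sums and the choice of weights. Beyond calculus, the proof uses only the Contraction Principle, the Inverse Function Theorem, Riesz projections and the spectral radius formula.

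Section 2 fixes notations. Section 3 contains the fixed point lemma and Section 4 the estimates needed to apply it. The contractive and the expansive bands are treated in Section 5 and put together in Section 6. In Section 7 we compare our exponent with that of \cite{ZZJ}.

\section{Preliminaries}

Let $f:=F-\Lambda$, so that $f(O)=O$ and $Df(O)=0$. We work under the assumption
\begin{align}
\|Df(x)\|\le\eta,\qquad \|Df(x)-Df(\tilde x)\|\le\eta\|x-\tilde x\|,\qquad\forall x,\tilde x\in X,
\label{small}
\end{align}
where $\eta\in(0,1]$ is small. The first inequality is a hypothesis of \cite[Theorem 1]{ZZJ}. If it holds and $F$ is $C^{1,1}$ on $X$, then the second one is achieved by a dilation, which replaces $f$ with $f_r(x):=f(rx)/r$ for a small $r>0$. Alternatively, suppose that $F$ is merely $C^{1,1}$ near $O$ and that $X$ has a {\it $C^{1,1}$ bump function}, i.e., a $C^{1,1}$ function $\varrho:X\to\mathbb{R}$ with bounded support which equals $1$ near $O$. On any fixed ball, $f_r$, $Df_r$ and the Lipschitz constant of $Df_r$ are all bounded by a multiple of $r$ as $r\to0$. Hence $\varrho f_r$, which agrees with $f_r$ near $O$, satisfies (\ref{small}) with $\eta$ as small as we wish.

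Let $\pi_1,...,\pi_m$ be the Riesz projections associated with the bands. They commute with $\Lambda$ and their sum is the identity id. Put $\pi_-:=\pi_1+\cdots+\pi_d$ and $\pi_+:={\rm id}-\pi_-$. Fix $\beta\in(0,1)$ and numbers $a_i<\lambda_i^-$, $b_i>\lambda_i^+$ such that
\[
0=:b_0<a_1<b_1<\cdots<a_d<b_d<1<a_{d+1}<\cdots<a_m<b_m<a_{m+1}:=\infty.
\]
The spectral radius formula gives
\begin{align}
M:=\sum_{i=1}^m\sum_{l=0}^\infty\Big(b_i^{-l-1}\|\Lambda^l\pi_i\|+a_i^{\,l}\|\Lambda^{-l-1}\pi_i\|\Big)<\infty.
\label{defM}
\end{align}
The sign $\lesssim$ means $\le$ up to a constant factor. These factors, and the meaning of ``small $\eta$'', may depend on $\Lambda$, $\beta$ and the numbers $a_i,b_i$, but never on $f$, $\eta$ or the integer $n$ below.

Let $B$ be the open unit ball of $X$. For a mapping $A$ defined on $B$, let $|A|$ be its supremum norm and $|A|_\beta$ its H\"older constant with exponent $\beta$. For a $C^{1,\beta}$ mapping $p:B\to X$ with $p(O)=O$, consider the triple
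\[
[p]:=(|p|,\,|Dp|,\,|Dp|_\beta).
\]
Triples are compared and divided componentwise. Whenever we state a bound for $[p]$, it includes the assertion that $p$ is $C^{1,\beta}$ and $p(O)=O$. For $s,t>0$ let
\[
\langle t\rangle:=(t,\,t,\,\max\{t,t^{1+\beta}\}),\qquad
\langle s,t\rangle:=(s,\,st,\,s^{1-\beta}t^{1+\beta}).
\]
Note that $\langle t\rangle$ increases with $t$.

Equation (\ref{inv}) will be solved on the $\Lambda$-invariant open set $\Omega:=\bigcup_{n\in\mathbb{Z}}\Lambda^nB$. For $u:\Omega\to X$ and $n\in\mathbb{Z}$ put
\[
[u]_n:=[\,u\circ\Lambda^n|_B\,].
\]
Then $[u\circ\Lambda^l]_n=[u]_{n+l}$, and (\ref{defM}) implies that
\begin{align}
[\pi_i]_n\lesssim\langle b_i^n\rangle\quad(n\ge0),\qquad [\pi_i]_n\lesssim\langle a_i^n\rangle\quad(n\le0).
\label{proj}
\end{align}

The following known fact (cf. \cite[Lemma 6.1.6]{Henry}) lets us check contractivity in a supremum norm only.

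\begin{lm}\label{lm-closed}
If $p_k\to p$ uniformly on $B$ and $[p_k]\le c$ for a fixed triple $c$, then $[p]\le c$.
\end{lm}

{\bf Proof}. For $q:=p_k-p_l$, $r\in(0,1)$ and $\|x\|<1-r$, Taylor's formula gives $\|Dq(x)\|\le 2|q|/r+|Dq|_\beta\, r^\beta$. Letting first $k,l\to\infty$ and then $r\to0$, we see that $(Dp_k)$ converges uniformly on every ball about $O$ of radius less than $1$. Thus $p$ is $C^1$, $Dp_k\to Dp$ pointwise, and the bounds pass to the limit. \quad$\Box$

\section{Correction of approximate solutions}

A sequence $\omega=(\omega_n)_{n\in\mathbb{Z}}$ of positive triples with $\omega_0=(1,1,1)$ is called a {\it weight} if there is a $k\in\{0,...,m\}$ such that all components of all ratios $\omega_{n+1}/\omega_n$ lie in the gap $[b_k,a_{k+1}]$. For $u:\Omega\to X$ define
\[
\|u\|_\omega:=\inf\{c\ge0:[u]_n\le c\,\omega_n\ \mbox{for all } n\in\mathbb{Z}\}.
\]

\begin{lm}\label{lm-corr}
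Given a weight $\omega$ and a mapping $v:\Omega\to X$, let
\[
{\cal N}(h):=f\circ(v+h)-(v\circ\Lambda-\Lambda v).
\]
Suppose that $\|{\cal N}(h)\|_\omega\le L\eta$ whenever $\|h\|_\omega\le1$, where $L\ge1$ and $ML\eta<1$. Then there is an $h$ with $\|h\|_\omega\le ML\eta$ such that $v+h$ solves {\rm(\ref{inv})} on $\Omega$.
\end{lm}

{\bf Proof}. Let $[b_k,a_{k+1}]$ be the gap of $\omega$. For $\|w\|_\omega<\infty$ put
\[
{\cal G}w:=\sum_{i\le k}\sum_{l=0}^\infty\Lambda^l\pi_i\,w\circ\Lambda^{-l-1}-\sum_{i>k}\sum_{l=0}^\infty\Lambda^{-l-1}\pi_i\,w\circ\Lambda^{l}.
\]
We have $\omega_{n-l-1}\le b_i^{-l-1}\omega_n$ for $i\le k$ and $\omega_{n+l}\le a_i^{\,l}\omega_n$ for $i>k$. By (\ref{defM}), the series converge uniformly on each $\Lambda^nB$, and Lemma \ref{lm-closed}, applied to the partial sums, gives
\[
\|{\cal G}w\|_\omega\le M\|w\|_\omega.
\]
In the same way $\|{\cal G}w\|^0_\omega\le M\|w\|^0_\omega$, where $\|\cdot\|^0_\omega$ is the weighted supremum norm obtained by keeping only the first components in the definition of $\|\cdot\|_\omega$. Shifting the index $l$ shows that $({\cal G}w)\circ\Lambda-\Lambda{\cal G}w=w$.

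By Lemma \ref{lm-closed}, the set $\{h:\|h\|_\omega\le1\}$ is complete with respect to $\|\cdot\|^0_\omega$. The operator ${\cal GN}$ maps this set into itself because $\|{\cal GN}(h)\|_\omega\le ML\eta<1$. Since $f$ is $\eta$-Lipschitzian,
\[
\|{\cal GN}(h)-{\cal GN}(\tilde h)\|^0_\omega\le M\eta\|h-\tilde h\|^0_\omega.
\]
Hence ${\cal GN}$ has a fixed point $h$. It satisfies $\|h\|_\omega\le ML\eta$ and $h\circ\Lambda-\Lambda h={\cal N}(h)$, that is, $(v+h)\circ\Lambda=F\circ(v+h)$. \quad$\Box$

In our applications $v$ is a sum of solutions of (\ref{inv}) and projections. To compute ${\cal N}$, note that $u\circ\Lambda-\Lambda u$ equals $f\circ u$ if $u$ solves (\ref{inv}), and equals $0$ if $u=\pi_i$.

\section{Estimates of the nonlinear term}

The hypothesis of Lemma \ref{lm-corr} will always be checked by the next lemma. The constants in its conclusions depend only on those in its assumptions, and in particular not on $s,t>0$.

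\begin{lm}\label{lm-est}
Let $p,q:B\to X$, $[p]\lesssim\langle t\rangle$ and $g:=f\circ(p+q)-f\circ p$. Then:
\begin{description}
\item[\rm(i)] $[f\circ p]\lesssim\eta\langle t\rangle$;
\item[\rm(ii)] if $s\le t\le1$ and $[q]\lesssim\langle s\rangle$, then $[g]\lesssim\eta\langle s^{1-\beta}t^{1+\beta}\rangle$;
\item[\rm(iii)] if $s\le1\le t$ and $[q]\lesssim\langle s,t\rangle$, then $[g]\lesssim\eta\langle s,t\rangle$.
\end{description}
\end{lm}

{\bf Proof}. We use the product rule $|AA'|_\beta\le|A|\,|A'|_\beta+|A|_\beta|A'|$ and the inequality
\begin{align}
|A|_\beta\le(2|A|)^{1-\beta}({\rm Lip}\,A)^\beta,
\label{interp}
\end{align}
which follows from $\min\{a,b\}\le a^{1-\beta}b^\beta$. Here Lip denotes the Lipschitz constant.

By (\ref{small}), $|Df\circ p|\le\eta$ and ${\rm Lip}(Df\circ p)\lesssim\eta t$, so that $|Df\circ p|_\beta\lesssim\eta t^\beta$. The chain rule gives $[f\circ p]\lesssim\eta[p]+\eta(0,0,t^{1+\beta})$, which proves (i).

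In both (ii) and (iii) we have $|q|\lesssim s\le t$ and $|p|,|Dp|,|Dq|\lesssim t$. Write
\[
Dg=A\,Dq+E\,Dp,\qquad A:=Df\circ(p+q),\qquad E:=A-Df\circ p,
\]
and let $\tau:=\min\{1,t\}$. Since $\|Df(x)\|\le\eta\min\{1,\|x\|\}$, we have $\|Df\|\lesssim\eta\tau$ on every segment from $p(x)$ to $p(x)+q(x)$. Moreover, $|E|\le\eta|q|$ and ${\rm Lip}\,A,\,{\rm Lip}\,E\lesssim\eta t$. Thus (\ref{interp}) yields
\[
|A|\lesssim\eta\tau,\qquad |A|_\beta\lesssim\eta\tau^{1-\beta}t^\beta,\qquad |E|\lesssim\eta s,\qquad |E|_\beta\lesssim\eta s^{1-\beta}t^\beta,
\]
and therefore
\begin{align*}
&|g|\lesssim\eta\tau s,\qquad |Dg|\lesssim\eta(\tau|Dq|+st),\\
&|Dg|_\beta\lesssim\eta\big(\tau|Dq|_\beta+\tau^{1-\beta}t^\beta|Dq|+s|Dp|_\beta+s^{1-\beta}t^{1+\beta}\big).
\end{align*}
In case (ii), $\tau=t$. Apart from the factor $\eta$, every term on the right-hand sides except the very last one is $\lesssim st\le s^{1-\beta}t^{1+\beta}$. In case (iii), $\tau=1$. Then $|g|\lesssim\eta s$ and $|Dg|\lesssim\eta st$. In the last line the first term is $\lesssim s^{1-\beta}t^{1+\beta}$ by assumption, and the two middle terms are $\lesssim st^{1+\beta}\le s^{1-\beta}t^{1+\beta}$. \quad$\Box$

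\section{Solutions along contractive and expansive bands}

In this section we find one solution of (\ref{inv}) close to $\pi_-$ and another close to $\pi_+$.

\begin{lm}\label{lm-bands}
Suppose that
\begin{align}
b_{i-1}&<a_i^{1+\beta}, & b_i^{1-\beta}b_d^{1+\beta}&<a_i, && i=1,...,d,
\label{Cs}\\
b_j^{1+\beta}&<a_{j+1}, & b_j&<a_j^{1-\beta}a_{d+1}^{1+\beta}, && j=d+1,...,m.
\label{Cu}
\end{align}
If $\eta$ is small, then {\rm(\ref{inv})} has solutions $y,z:\Omega\to X$ such that
\begin{align*}
&[y]_n\lesssim\langle b_d^n\rangle, && [z]_n\lesssim\langle b_m^n\rangle && (n\ge0),\\
&[y]_n\lesssim\langle a_1^n\rangle, && [z]_n\lesssim\langle a_{d+1}^n\rangle && (n\le0),
\end{align*}
and $[y-\pi_-]_0+[z-\pi_+]_0\lesssim(\eta,\eta,\eta)$.
\end{lm}

{\bf Proof}. Starting from $y_{d+1}:=0$, we construct solutions $y_i=y_{i+1}+\pi_i+h_i$ for $i=d,...,1$ such that $[h_i]_0\lesssim(\eta,\eta,\eta)$ and
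\begin{align}
[y_i]_n\lesssim\langle b_d^n\rangle\quad(n\ge0),\qquad [y_i]_n\lesssim\langle a_i^n\rangle\quad(n\le0).
\label{ind}
\end{align}
Given $y_{i+1}$, take $v:=y_{i+1}+\pi_i$ and $\omega_n:=\langle a_i^n\rangle$. The components of $\omega_{n+1}/\omega_n$ equal $a_i$ or $a_i^{1+\beta}$. They lie in $[b_{i-1},a_i]$ by (\ref{Cs}), so $\omega$ is a weight. We have
\[
{\cal N}(h)=f\circ(y_{i+1}+\pi_i+h)-f\circ y_{i+1}.
\]
If $\|h\|_\omega\le1$, then (\ref{proj}) gives
\begin{align}
[\pi_i+h]_n\lesssim\langle b_i^n\rangle\quad(n\ge0),\qquad [\pi_i+h]_n\lesssim\langle a_i^n\rangle\quad(n\le0).
\label{incr}
\end{align}
For $n\ge0$, apply Lemma \ref{lm-est}(ii) to $p=y_{i+1}\circ\Lambda^n$ and $q=(\pi_i+h)\circ\Lambda^n$, with $s=b_i^n$ and $t=b_d^n$. In view of (\ref{Cs}),
\[
[{\cal N}(h)]_n\lesssim\eta\langle(b_i^{1-\beta}b_d^{1+\beta})^n\rangle\le\eta\,\omega_n.
\]
For $n\le0$, both $[y_{i+1}]_n$ and $[y_{i+1}+\pi_i+h]_n$ are $\lesssim\langle a_i^n\rangle$. Lemma \ref{lm-est}(i), applied to each of the two terms of ${\cal N}(h)$, again gives $[{\cal N}(h)]_n\lesssim\eta\,\omega_n$. Thus, for small $\eta$, Lemma \ref{lm-corr} provides $h_i$ with $\|h_i\|_\omega\le1$ and $\|h_i\|_\omega\lesssim\eta$. Then (\ref{ind}) follows from (\ref{incr}) and the bounds for $y_{i+1}$. Put $y:=y_1$.

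For the expansive bands the signs of $n$ exchange their roles. Starting from $z_d:=0$, we construct solutions $z_j=z_{j-1}+\pi_j+h_j$ for $j=d+1,...,m$ such that $[h_j]_0\lesssim(\eta,\eta,\eta)$ and
\[
[z_j]_n\lesssim\langle b_j^n\rangle\quad(n\ge0),\qquad [z_j]_n\lesssim\langle a_{d+1}^n\rangle\quad(n\le0).
\]
Take $v:=z_{j-1}+\pi_j$ and $\omega_n:=\langle b_j^n\rangle$, whose ratios $b_j$ and $b_j^{1+\beta}$ lie in $[b_j,a_{j+1}]$ by (\ref{Cu}). If $\|h\|_\omega\le1$, then (\ref{incr}) holds with $j$ in place of $i$. For $n\le0$, Lemma \ref{lm-est}(ii) with $s=a_j^n$ and $t=a_{d+1}^n$ and inequality (\ref{Cu}) give
\[
[{\cal N}(h)]_n\lesssim\eta\langle(a_j^{1-\beta}a_{d+1}^{1+\beta})^n\rangle\le\eta\,\omega_n.
\]
For $n\ge0$, Lemma \ref{lm-est}(i) with $t=b_j^n$ gives $[{\cal N}(h)]_n\lesssim\eta\,\omega_n$. So Lemma \ref{lm-corr} provides $h_j$, and we put $z:=z_m$. \quad$\Box$

\section{Main results}

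Assume (\ref{order})--(\ref{band}). Define
\[
\beta_s:=\frac{\log\lambda_d^++\log\lambda_m^+-\log\lambda_{d+1}^-}{\log\lambda_d^+-\log\lambda_m^+},\qquad
\beta_u:=\frac{\log\lambda_{d+1}^-+\log\lambda_1^--\log\lambda_d^+}{\log\lambda_{d+1}^--\log\lambda_1^-}
\]
and, for $\zeta\in(0,1]$, $i<d$ and $j>d+1$,
\begin{align*}
\gamma_i&:=\frac{\log\lambda_i^+}{\log\lambda_{i+1}^-}-1, &
\kappa_i(\zeta)&:=\frac{\log\lambda_i^++\log\lambda_d^+-\log\lambda_i^-}{\log\lambda_i^+-\zeta\log\lambda_d^+}\,\zeta,\\
\gamma_j&:=\frac{\log\lambda_j^-}{\log\lambda_{j-1}^+}-1, &
\kappa_j(\zeta)&:=\frac{\log\lambda_j^-+\log\lambda_{d+1}^--\log\lambda_j^+}{\log\lambda_j^--\zeta\log\lambda_{d+1}^-}\,\zeta.
\end{align*}
By (\ref{order})--(\ref{band}) all these numbers are positive, $\beta_s<1$, and each $\kappa_k$ is increasing. Hence
\[
\beta_*:=\min\big\{\beta_s,\ \beta_u,\ \gamma_k,\ \kappa_k(1)\ :\ 1\le k\le m,\ k\ne d,d+1\big\}\in(0,1).
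\]

\begin{thm}\label{thm-main}
Suppose that $\Lambda$ satisfies {\rm(\ref{order})--(\ref{band})} and let $0<\beta<\beta_*$. There is an $\eta>0$ such that every $C^{1,1}$ mapping $F:X\to X$ with
\[
F(O)=O,\qquad DF(O)=\Lambda,\qquad \sup_{x\in X}\|DF(x)-\Lambda\|\le\eta
\]
admits a $C^{1,\beta}$ linearization. If $X$ has a $C^{1,1}$ bump function, then the last inequality can be omitted and $F$ need only be $C^{1,1}$ near $O$.
\end{thm}

{\bf Proof}. As shown in Section 2, we may assume (\ref{small}). We first choose the numbers $a_i,b_i$ so that (\ref{Cs}), (\ref{Cu}) and
\begin{align}
b_d^{1-\beta}b_m^{1+\beta}<a_{d+1},\qquad b_d<a_{d+1}^{1-\beta}a_1^{1+\beta}
\label{Csu}
\end{align}
hold. By continuity it is enough to check these strict inequalities with $\lambda_i^-,\lambda_i^+$ in place of $a_i,b_i$. After taking logarithms, (\ref{Csu}) becomes $\beta<\beta_s$ and $\beta<\beta_u$. The first inequalities of (\ref{Cs}) and (\ref{Cu}) become $\beta<\gamma_{i-1}$ and $\beta<\gamma_{j+1}$, except for $i=1$ and $j=m$, where they are trivial. The second ones become $\beta<\kappa_i(1)$ and $\beta<\kappa_j(1)$, except for $i=d$ and $j=d+1$, where they are part of (\ref{band}).

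Let $y,z$ be given by Lemma \ref{lm-bands}. We apply Lemma \ref{lm-corr} to $v:=y+z$ and
\[
\omega_n:=\langle b_d^n,b_m^n\rangle\quad(n\ge0),\qquad \omega_n:=\langle a_{d+1}^n,a_1^n\rangle\quad(n\le0).
\]
This is a weight with gap $[b_d,a_{d+1}]$, because (\ref{Csu}) gives
\[
b_d<b_db_m<b_d^{1-\beta}b_m^{1+\beta}<a_{d+1},\qquad
a_{d+1}>a_{d+1}a_1>a_{d+1}^{1-\beta}a_1^{1+\beta}>b_d.
\]
In the present case
\[
{\cal N}(h)=\{f\circ(z+y+h)-f\circ z\}-f\circ y.
\]
Let $\|h\|_\omega\le1$. For $n\ge0$ put $s:=b_d^n\le1$ and $t:=b_m^n\ge1$. Then
\[
[z]_n\lesssim\langle t\rangle,\qquad [y]_n\lesssim\langle s\rangle\le\langle s,t\rangle=\omega_n,\qquad [y+h]_n\lesssim\langle s,t\rangle.
\]
Applying Lemma \ref{lm-est}(iii) to the term in braces and Lemma \ref{lm-est}(i) to $f\circ y$, we obtain $[{\cal N}(h)]_n\lesssim\eta\,\omega_n$. For $n\le0$ the same argument works with $y$ and $z$ interchanged, $s:=a_{d+1}^n\le1$ and $t:=a_1^n\ge1$. Hence, for small $\eta$, equation (\ref{inv}) has a solution $\Psi=y+z+h$ with
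\[
[\Psi-{\rm id}]_0\le[y-\pi_-]_0+[z-\pi_+]_0+[h]_0\lesssim(\eta,\eta,\eta).
\]

In particular, $\Psi(O)=O$, $\Psi$ is $C^{1,\beta}$ on $B$, and $\|D\Psi-{\rm id}\|\le1/2$ there if $\eta$ is small. By the Inverse Function Theorem, $\Psi|_B$ is a $C^1$ diffeomorphism onto an open neighborhood of $O$, and its inverse $\Phi$ is $2$-Lipschitzian. Therefore $D\Phi=(D\Psi\circ\Phi)^{-1}$ is $\beta$-H\"older. Finally, if $x=\Psi(\xi)$ with $\xi\in B\cap\Lambda^{-1}B$, then $F(x)=\Psi(\Lambda\xi)$, so that $\Phi(F(x))=\Lambda\xi=\Lambda\Phi(x)$. This proves (\ref{conj}). \quad$\Box$

We now recover the main theorem of \cite{ZZJ} with its exponent. The gap condition is written there for numbers lying slightly outside the contractive and the expansive spectrum, and it implies (\ref{gap}).

\begin{cor}[{\cite[Theorem 1]{ZZJ}}]\label{cor-ZZJ}
Assume {\rm(\ref{order})--(\ref{band})} and let $\varepsilon>0$ be small. Put $\beta_d=\beta_{d+1}:=1$ and define recursively, for $i=d-1,...,1$ and $j=d+2,...,m$,
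\begin{align*}
\zeta_i&:=\min\{\beta_{i+1},\gamma_i-\varepsilon\}, & \beta_i&:=\min\{\zeta_i,\kappa_i(\zeta_i)\}-\varepsilon,\\
\zeta_j&:=\min\{\beta_{j-1},\gamma_j-\varepsilon\}, & \beta_j&:=\min\{\zeta_j,\kappa_j(\zeta_j)\}-\varepsilon.
\end{align*}
Then the conclusions of Theorem {\rm\ref{thm-main}} hold with
$\beta:=\min\{\beta_1,\,\beta_s-\varepsilon,\,\beta_m,\,\beta_u-\varepsilon\}$.
\end{cor}

{\bf Proof}. All $\zeta_k$ and $\beta_k$ are positive for $\varepsilon=0$. By continuity they lie in $(0,1]$, and $\beta>0$, for small $\varepsilon$. The recursion gives $\beta_1\le\cdots\le\beta_d$ and $\beta_{d+1}\ge\cdots\ge\beta_m$. Since $\kappa_k$ is increasing, $\beta\le\beta_k<\min\{\gamma_k,\kappa_k(1)\}$ for all $k\ne d,d+1$. Thus $0<\beta<\beta_*$. \quad$\Box$

\section{Remarks on sharpness}

For a planar saddle with eigenvalues $0<|\lambda_1|<1<|\lambda_2|$, conditions (\ref{gap}) and (\ref{band}) are automatic and
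\[
\beta_*=\frac{\min\{-\log|\lambda_1|,\ \log|\lambda_2|\}}{\log|\lambda_2|-\log|\lambda_1|}.
\]
This is the bound of \cite[Corollary 2]{ZZJ}. As observed there, an example of Stowe \cite{Stowe} shows that it cannot be raised.

With more bands, Theorem \ref{thm-main} can be strictly stronger than Corollary \ref{cor-ZZJ}. For example, let
\[
\sigma(\Lambda)=\{e^{-7},\,e^{-4},\,e^{-1},\,e^{9}\}.
\]
Condition (\ref{band}) forces each point to be a band, so $d=3$ and $m=4$, and (\ref{gap}) holds. One computes
\[
\beta_s=\frac1{10},\quad\beta_u=\frac3{16},\quad\gamma_1=\frac34,\quad\gamma_2=3,\quad
\kappa_1(\zeta)=\frac{\zeta}{7-\zeta},\quad\kappa_2(\zeta)=\frac{\zeta}{4-\zeta}.
\]
Hence $\beta_*=1/10$, whereas the recursion gives $\beta_2<1/3$ and $\beta_1<\kappa_1(1/3)=1/20$. This spectrum occurs in $\mathbb{R}^4$ and in infinite-dimensional Hilbert spaces. So the sharpness conjectured in \cite[Section 9]{ZZJ} for the recursive exponent does not hold for every admissible spectrum. The gain arises because the interpolation (\ref{interp}) is applied only to Lipschitzian mappings built from the original $Df$, so that losses do not accumulate from one band to the next. We do not claim that $\beta_*$ is optimal in general.

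\end{document}
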